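# The Stokes operator with power weights on $C^1$ and Lipschitz domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heidrich proved resolvent estimates and a bounded $H^\infty$-calculus for the Stokes operator on the half-space with weights $\operatorname{dist}(\cdot,\partial\Omega)^\gamma$, for $1<p<\infty$ and $-p-1<\gamma<2p-1$. We prove this on every bounded $C^1$ domain, extend the resolvent estimates to $p=1$ and $p=\infty$, and show that the range of $\gamma$ is sharp. For $p=2$ the full range holds on every bounded Lipschitz domain. The method also improves the unweighted theory on Lipschitz domains. It gives the $H^\infty$-calculus for all $3/2\le p<\infty$ in dimensions two and three, and a larger range of resolvent estimates in every dimension $d\ge4$.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded connected Lipschitz domain, and let $\delta=\operatorname{dist}(\cdot,\partial\Omega)$. Put $L^p_\gamma=L^p(\Omega,\delta^\gamma dx;\mathbb C^d)$. Let $L^p_{\sigma,\gamma}$ be the closure in this space of the solenoidal test fields $C^\infty_{c,\sigma}$. Let $G^p_\gamma$ be the subspace of distributional gradients.

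Let $A$ be the no-slip Stokes operator on $L^2_\sigma$, and let $\mathbb P$ be the orthogonal projection onto $L^2_\sigma$. Set
$$Q=I-\mathbb P,\qquad \mathcal R_\lambda=(\lambda+A)^{-1}\mathbb P,\qquad \Sigma_\theta=\{\lambda\ne0:|\arg\lambda|<\theta\}.$$

We say that the Stokes operator is *sectorial on* $L^p_{\sigma,\gamma}$ if that space carries a densely defined invertible operator $A_{p,\gamma}$, sectorial of angle zero, with $(\lambda+A_{p,\gamma})^{-1}=\mathcal R_\lambda$ on $C^\infty_{c,\sigma}$. On the quotient $L^p_\gamma/G^p_\gamma$ we require instead that the resolvent send $[f]$ to $[\mathcal R_\lambda f]$ for $f\in C_c^\infty$. We say that the operator *has an $H^\infty$-calculus* if, in addition,
$$\|h(A_{p,\gamma})\|\le C_\theta\|h\|_\infty\qquad(0<\theta<\pi,\ h\in H_0^\infty(\Sigma_\theta)).$$

### Best previous results

**With weights.** On the half-space, Heidrich [He] obtains the $H^\infty$-calculus for $1<p<\infty$. His spaces are $L^p_{\sigma,\gamma}$ for $-p-1<\gamma<p-1$ and $L^p_\gamma/G^p_\gamma$ for $p-1\le\gamma<2p-1$. The proof uses the explicit kernels of [DHP]. Fröhlich [Fr] proved resolvent estimates and maximal regularity for Muckenhoupt weights on the half-space and on bounded $C^{1,1}$ domains. On bounded domains I know of no Stokes result for power weights outside the Muckenhoupt range $-1<\gamma<p-1$. For the Laplacian, see [LLRV].

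**Without weights.**

- On $C^1$ domains, Geng and Shen [GS1, GS2] proved resolvent estimates for $1<p\le\infty$. Liang [Li] proved maximal regularity for $1<p<\infty$.
- On $C^{1,\alpha}$ domains, Breit and Gaudin [BrG] obtained the $H^\infty$-calculus. Binz and Gaudin [BiG] showed that semigroup generation fails on $L^1_\sigma$ but holds on $L^1$ modulo gradients.
- On Lipschitz domains, the $H^\infty$-calculus is known for $|1/p-1/2|<1/(2d)+\varepsilon$ [KW, GT].
- On Lipschitz domains, resolvent estimates hold for $4/3-\varepsilon<p\le\infty$ if $d=2$, and for $3/2-\varepsilon<p\le\infty$ if $d=3$ [GS2, Sh2]. For $d\ge4$, [Sh2] records $|1/p-1/2|<1/(2d)+\varepsilon$, from [Sh1], as the best known range.

### New results

**Theorem A.** *Let $\Omega$ be a bounded $C^1$ domain.*

1. *For $1<p<\infty$, the Stokes operator has an $H^\infty$-calculus on $L^p_{\sigma,\gamma}$ if $-p-1<\gamma<p-1$, and on $L^p_\gamma/G^p_\gamma$ if $-1<\gamma<2p-1$.*
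2. *It is sectorial on $L^1_{\sigma,\gamma}$ if $-2<\gamma<0$.*
3. *If $|\beta|<1$ and $\theta<\pi$, then $|\lambda|\,\|\delta^\beta\mathcal R_\lambda f\|_\infty\le C\|\delta^\beta f\|_\infty$ for $\lambda\in\Sigma_\theta$ and $f\in C^\infty_{c,\sigma}$.*

**Theorem B.** *Let $\Omega$ be a bounded Lipschitz domain. The Stokes operator has an $H^\infty$-calculus on each of the following spaces.*

1. *$L^2_{\sigma,\gamma}$ for $-3<\gamma<1$, and $L^2_\gamma/G^2_\gamma$ for $-1<\gamma<3$.*
2. *$L^p_{\sigma,\gamma}$ for $d\le3$, $1<p<\infty$ and $-\min(p+1,3)<\gamma<\min(p-1,2p-3)$.*
3. *The unweighted space $L^p_\sigma$, where for some $\varepsilon=\varepsilon(\Omega)>0$,*
$$\tfrac32-\varepsilon<p<\infty\quad(d\le3),\qquad \max\Big(\tfrac32-\varepsilon,\tfrac{2d}{d+3}\Big)<p<\tfrac{2d}{d-3}\quad(d\ge4).$$

By the Dore–Venni theorem, maximal regularity follows on all these spaces. Part 3 includes exponents for which the Helmholtz projection can be unbounded. Its lower threshold $3/2$ is optimal for $3\le d\le9$, by the counterexamples in [Sh2]. I do not claim that $2d/(d-3)$ is optimal.

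**Theorem C (sharpness).** *Let $1<p<\infty$.*

1. *Let $\gamma\ge p-1$. On no bounded Lipschitz domain is there a constant $C$ such that $\lambda\|\mathcal R_\lambda f\|_{L^p_\gamma}\le C\|f\|_{L^p_\gamma}$ for all $\lambda\ge1$ and $f\in C^\infty_{c,\sigma}$.*
2. *On the unit ball, $\mathcal R_1C^\infty_{c,\sigma}\not\subset L^p_\gamma$ if $\gamma\le-p-1$. If $\gamma\ge2p-1$, then $\mathcal R_1$ induces no bounded operator on $L^p_\gamma/G^p_\gamma$.*

### Method and credit

We compare $\mathcal R_\lambda$ with the whole-space resolvent of the Laplacian, one dyadic boundary layer at a time. The difference decays geometrically as the source layer or the target layer moves away from depth $|\lambda|^{-1/2}$ (Proposition 5.2). Its Dunford integral therefore converges absolutely.

Several ideas come from earlier work.

- Comparison with the Laplacian is used on the half-space in [DHP, He].
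- Localizing at a large multiple of $|\lambda|^{-1/2}$ and controlling the pressure by the vorticity come from [AG, AGH].
- The pressure is estimated only on large scales, as in [GS2].
- Lemma 3.3 adapts the atomic argument of Dahlberg and Kenig [DK].
- The quotient spaces, and the use of solenoidal gradients as an obstruction, follow [He].

## 2. Classical tools and the general theorem

We write $B(x,\rho)=\{y\in\Omega:|y-x|<\rho\}$ and $\Lambda_\sigma=\{y\in\Omega:\sigma\le\delta(y)<2\sigma\}$. Functions on $\Omega$ are extended by zero. Both $Q$ and $\mathcal R_\lambda$ are symmetric for the bilinear pairing $(f,g)=\int f\cdot g$.

The estimates in this section are dilation invariant. Consequently, **all constants in Sections 2–5 are uniform over the dilates of $\Omega$.**

### Geometry

For all $\rho,\sigma>0$,
$$|B(x,\rho)\cap\{\delta<\sigma\}|\lesssim\sigma\rho^{d-1}.\tag{2.1}$$
Mollifying an indicator function gives $\chi_s\in C_c^\infty(\Omega;[0,1])$ with $\chi_s=0$ on $\{\delta\le s\}$, $\chi_s=1$ on $\{\delta\ge2s\}$, and $|\nabla^k\chi_s|\lesssim s^{-k}$. Put $\chi=\chi_1$.

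Fix $r$ with $\max(\frac32,\frac{2d}{d+2})<r<2$. The projection $Q$ is bounded on $L^r$ [FMM].

Let $x\in\overline\Omega$ and $\rho\le4\operatorname{diam}\Omega$. Then $B(x,\rho)$ contains a Euclidean ball of radius $c\rho$. Moreover, for a fixed $L\ge1$, some ball, some boundary cylinder, or $\Omega$ itself lies between $B(x,\rho)$ and $B(x,L\rho)$. The Sobolev–Poincaré and Nečas inequalities on that set give
$$\inf_c\|\phi-c\|_{L^2(B(x,\rho))}\lesssim\rho^{1+d/2-d/r}\|\nabla\phi\|_{L^r(B(x,L\rho))},\tag{2.2}$$
$$\inf_c\|\phi-c\|_{L^2(B(x,\rho))}\lesssim\sup\{|\langle\nabla\phi,w\rangle|:w\in C_c^\infty(B(x,L\rho)),\ \|\nabla w\|_2\le1\}.\tag{2.3}$$

### Boundary estimates

We use the $L^2$ theory on a Lipschitz cylinder $D$. A star denotes the nontangential maximal function.

- A harmonic $\psi\in H^1(D)$ satisfies $\|(\nabla\psi)^*\|_{L^2(\partial D)}\lesssim\|\partial_n\psi\|_{L^2(\partial D)}$ [JK].
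- An $H^1$ solution $w$ of the homogeneous stationary Stokes system satisfies $\|(\nabla w)^*\|_{L^2(\partial D)}\lesssim\|w\|_{H^1(\partial D)}$ [FKV, MW].

The next lemma is their standard local form.

**Lemma 2.1.** *Let $x\in\overline\Omega$ and $\rho\le\operatorname{diam}\Omega$. Suppose $g\in L^2$ vanishes on $B(x,2\rho)$ and $|\lambda|\rho^2\le1$. Then for all $\sigma>0$,*
$$\|Qg\|_{L^2(B(x,\rho)\cap\{\delta<\sigma\})}\lesssim(\sigma/\rho)^{1/2}\|Qg\|_{L^2(B(x,2\rho))},\tag{2.4}$$
$$\|\mathcal R_\lambda g\|_{L^2(B(x,\rho)\cap\{\delta<\sigma\})}\lesssim(\sigma/\rho)^{3/2}\|\mathcal R_\lambda g\|_{L^2(B(x,2\rho))}.\tag{2.5}$$

*Proof.* We may assume $\sigma\ll\rho$. By covering and scaling, it suffices to work in concentric boundary cylinders $D_s$ of size $s\in[1,3]$, with $g=0$ on $D_3$ and $|\lambda|\le1$.

We have $Qg=\nabla\psi$, where $\psi$ is harmonic in $D_3$ with zero Neumann data on $\partial\Omega$. Apply the Neumann estimate on $D_s$ and integrate over $s\in(3/2,2)$. This gives
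$$\int_{D_1\cap\{\delta<\sigma\}}|\nabla\psi|^2\lesssim\sigma\int_{D_2}|\nabla\psi|^2,$$
which is (2.4).

Put $U=\mathcal R_\lambda g$, and let $w_0$ be the stationary Stokes volume potential of $-\lambda U1_{D_3}$. Its $H^2$ norm on a ball containing $D_3$ is $\lesssim\|U\|_{L^2(D_3)}$. Apply the Stokes estimate to $U-w_0$ on $D_s$ and integrate in $s$. Use the trace inequality for $w_0$ and $\nabla w_0$, and Caccioppoli's inequality for $U$. We obtain
$$\int_{D_1\cap\{\delta<C\sigma\}}|\nabla U|^2\lesssim\sigma\|U\|^2_{L^2(D_3)}.$$
Since $U=0$ on $\partial\Omega$, Poincaré's inequality on vertical segments gives (2.5). ∎

Two exponents will describe the domain. In the following conditions, $x\in\overline\Omega$, $\rho\le\operatorname{diam}\Omega$, and $g\in L^2$ vanishes on $B(x,\rho)$.

**$(N_\kappa)$** For $0<\ell\le\rho$,
$$\|Qg\|_{L^2(B(x,\ell))}\lesssim(\ell/\rho)^{d/2-\kappa}\|Qg\|_{L^2(B(x,\rho))}.$$

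**$(S_\nu)$** For $0<\delta(x)\le\rho$ and $|\lambda|\rho^2\le1$,
$$|\mathcal R_\lambda g(x)|\lesssim(\delta(x)/\rho)^{1-\nu}\rho^{-d/2}\|\mathcal R_\lambda g\|_{L^2(B(x,\rho))}.$$

**Lemma 2.2.** *Every bounded Lipschitz domain satisfies $(N_\kappa)$ for some $\kappa\in(0,1)$, and $(S_\nu)$ for all $\nu\ge(d-1)/2$. A bounded $C^1$ domain satisfies both conditions for all $\kappa,\nu>0$.*

*Proof.* Flatten the boundary and reflect the potential of $Qg$ evenly. The result solves a scalar uniformly elliptic equation in divergence form, and $(N_\kappa)$ is the De Giorgi–Nash estimate in Morrey form. For a $C^1$ boundary, the coefficients in small charts are arbitrarily close to the identity. Campanato's comparison with harmonic functions then gives every $\kappa>0$.

For $U=\mathcal R_\lambda g$, combine the interior estimate $|U(x)|\lesssim\delta(x)^{-d/2}\|U\|_{L^2(B(x,\delta(x)))}$ with (2.5). This gives $(S_{(d-1)/2})$.

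On a $C^1$ domain, a stationary Stokes solution with force $F$ that vanishes on $\partial\Omega$ satisfies
$$\|\nabla U\|_{L^q(D_1)}\lesssim\|U\|_{L^q(D_2)}+\|F\|_{L^q(D_2)}$$
for every $1<q<\infty$ ([GSS]; see [Sh2, Lemma 2.2 and its proof]). Take $F=-\lambda U$. A finite Sobolev bootstrap and Morrey's inequality give $(S_{d/q})$ for every $q>d$. ∎

From now on, assume $(N_\kappa)$ and $(S_\nu)$ with $0<\kappa<1$ and $\nu>0$. For $1\le p\le\infty$ define
$$e_p=1+\frac1p-\nu\Big(1-\frac2p\Big)_+,\qquad a_p=\frac1{p'}-\kappa\Big(\frac2p-1\Big)_+.$$
Call $(p,\beta)$ *admissible* if
$$e_p>0,\qquad e_{p'}>0,\qquad -e_p<\beta<\min(a_p,e_{p'}).\tag{2.6}$$

**Theorem D.** *Let $(p,\beta)$ be admissible.*

1. *For $\theta<\pi$, we have $|\lambda|\,\|\delta^\beta\mathcal R_\lambda f\|_p\le C\|\delta^\beta f\|_p$ for all $\lambda\in\Sigma_\theta$ and $f\in C^\infty_{c,\sigma}$.*
2. *If $p<\infty$, the Stokes operator is sectorial on $L^p_{\sigma,\beta p}$.*
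3. *If $1<p<\infty$, it has an $H^\infty$-calculus on $L^p_{\sigma,\beta p}$ and on $L^{p'}_{-\beta p'}/G^{p'}_{-\beta p'}$.*

*Deduction of Theorems A and B.* On a $C^1$ domain, every $\beta\in(-1-1/p,1/p')$ is admissible for small $\kappa$ and $\nu$. This gives Theorem A.

On every Lipschitz domain, $e_2=3/2$ and $a_2=1/2$. This gives B(1).

For B(2), take $\nu=1$. Then $pe_p=\min(p+1,3)$, $pe_{p'}=\min(2p-1,3p-3)$, and $pa_p\ge\min(p-1,2p-3)$.

For B(3), take $\beta=0$ and $\nu=(d-1)/2$. For $p\ge2$ we have $e_p=d/p-(d-3)/2$. Also $a_p>0$ exactly when $p>(1+2\kappa)/(1+\kappa)$, and this number is less than $3/2$. ∎

## 3. Large scales

Fix $\theta<\pi$ and $\lambda\in\Sigma_\theta$, and write $\mathcal R=\mathcal R_\lambda$. After a dilation, we may assume that
$$|\lambda|=1\le\operatorname{diam}\Omega\qquad\text{or}\qquad|\lambda|\le1=\operatorname{diam}\Omega.\tag{3.1}$$
We keep this normalization in Sections 3 and 4. The energy identity, together with Poincaré's inequality in the second case, gives
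$$\|\mathcal Rg\|_{H^1}^2\lesssim|(g,\overline{\mathcal Rg})|,\qquad\text{hence}\qquad\|\mathcal Rg\|_{H^1}\lesssim\|g\|_2.\tag{3.2}$$

Let $\mathcal D_\ell$ be the set of dyadic cubes of side $\ell$ that meet $\Omega$. Put
$$\|g\|_{(p)}=\big\|(\|g\|_{L^2(I)})_{I\in\mathcal D_1}\big\|_{\ell^p}.$$
The goal of this section is the following estimate.

**Proposition 3.1.** *Let $1\le p\le\infty$, $a<a_p$ and $M\ge2$. If $g\in L^2$ is supported in $\{\delta\le M\}$, then*
$$\|(1+\delta)^a\mathcal Rg\|_{(p)}\lesssim_{a,M}\|g\|_{(p)}.$$

The field $g$ need not be solenoidal.

For any $g\in L^2$, let $U=\mathcal Rg$, and let $\Phi\in L^2(\Omega)$ be its pressure, so that $\lambda U-\Delta U+\nabla\Phi=g$. Put $N=|U|+|\nabla U|$. For a field $w$, let $W(w)_{ik}=\partial_kw_i-\partial_iw_k$. If $\operatorname{div}w=0$, then
$$\operatorname{div}(\chi W(w))=\chi\Delta w+W(w)\nabla\chi.\tag{3.3}$$
This field is compactly supported, and it is divergence free by antisymmetry.

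Fix a maximal $\frac12$-separated set $\{x_j\}\subset\Omega$. Choose smooth functions $\zeta_j$ supported in $\{|x-x_j|<1\}$, with uniformly bounded derivatives and $\sum_j\zeta_j=1$ on $\overline\Omega$.

**Lemma 3.2.** *There are $\Psi\in H^1(\Omega)$ and a field $E$ supported in $\{\delta\le2\}$ such that $\nabla\Psi=Q(g+E)$ and*
$$\|\Phi-\Psi\|_{L^2(B(x,1))}+\|E\|_{L^2(B(x,1))}\lesssim\big\|N+|g|\big\|_{L^2(B(x,3L))}\qquad(x\in\Omega).\tag{3.4}$$

*Proof.* Denote the right side of (3.4) by $n(x)$. The equation and (2.3) give
$$\inf_c\|\Phi-c\|_{L^2(B(x,3))}\lesssim n(x).$$
Let $c_j$ be the mean of $\Phi$ on $B(x_j,1)$, and put $\Phi_0=\sum_jc_j\zeta_j$. Then $\Phi-\Phi_0$ and $\nabla\Phi_0$ have norm $\lesssim n(x)$ in $L^2(B(x,1))$. Since $\Delta\Phi=\operatorname{div}g$, the interior Caccioppoli inequality gives the same bound for $\nabla\Phi$ on $B(x,1)\cap\{\delta>1/4\}$. Define
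$$\Psi=\Phi_0+\chi_{1/4}(\Phi-\Phi_0),\qquad E=(1-\chi)(\nabla\Psi+\lambda U-g)-W(U)\nabla\chi.$$
Then (3.4) holds. Also $\chi\nabla\Psi=\chi\nabla\Phi=\chi(g-\lambda U+\Delta U)$. By (3.3),
$$\nabla\Psi=g+E+\big[\operatorname{div}(\chi W(U))-\lambda U\big].$$
The bracket belongs to $L^2_\sigma$, because $U\in L^2_\sigma\cap H^2_{\rm loc}$. Apply $Q$. ∎

### A localized energy inequality

Let $R\ge4L+d$ be a large parameter. Until $R$ is fixed, implicit constants are independent of it. Once $R$ is fixed, the estimates we seek follow directly from (3.2) on domains of diameter at most $R$. We therefore assume $\operatorname{diam}\Omega>R$, so that $|\lambda|=1$.

Let $\eta$ be a cutoff equal to one on $B(y,R)$, supported in $\{|x-y|<2R\}$, with $|\nabla\eta|\lesssim1/R$. Test the equation with $\eta^2\overline U$. We have $|\lambda s_1+s_2|\gtrsim s_1+s_2$ for $s_1,s_2\ge0$. Hence, for every constant $c$,
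$$\|\eta N\|_2^2\lesssim\|\eta U\|_2\Big(\|\eta g\|_2+R^{-1}\big\||\nabla U|+|\Phi-c|\big\|_{L^2(B(y,2R))}\Big).$$
Use (3.4) for $\Phi-\Psi$ and (2.2) for $\Psi$. This gives
$$\|N\|_{L^2(B(y,R))}\lesssim\|g\|_{L^2(B(y,3R))}+R^{-1}\|N\|_{L^2(B(y,3R))}+R^{\frac d2-\frac dr}\|Q(g+E)\|_{L^r(B(y,2LR))}.\tag{3.5}$$

Let $Y$ be a maximal $R$-separated subset of $\Omega$. Fix $\alpha\in(\kappa,1)$, and put
$$\omega(y)=\Big(1+\frac{\delta(y)}R\Big)^{-\alpha},\qquad [\![G]\!]=\sum_{y\in Y}\omega(y)R^{\frac d2-\frac dr}\|G\|_{L^r(B(y,2LR))}.$$
The second estimate in the next lemma supplies the small factor needed to absorb the pressure.

**Lemma 3.3.** *Let $z\in\Omega$, and let $F\in L^2$ be supported in $B(z,R)$. Then*
$$[\![QF]\!]\lesssim\omega(z)\log(2+\delta(z)/R)\,\|F\|_2.$$
*If $F$ is also supported in $\{\delta\le2\}$, then $[\![QF]\!]\lesssim R^{1/2-1/r}\|F\|_2$.*

*Proof.* Put $m=\|F\|_2$ in the first case and $m=(2/R)^{1/r-1/2}\|F\|_2$ in the second. In the second case we may assume $\delta(z)\le2R$. It therefore suffices to prove the first bound with $m$ in place of $\|F\|_2$.

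Rescale so that $Y$ is $1$-separated and $F$ is supported in $B(z,1)$. Then $\omega=(1+\delta)^{-\alpha}$. In the second case, $F$ is now supported in $\{\delta\le2/R\}$.

*Near terms.* By Hölder's inequality and (2.1), $\|QF\|_r\lesssim\|F\|_r\lesssim m$. So the points with $|y-z|\le16L$ contribute $\lesssim\omega(z)m$.

*Decay of $QF$.* Let $\rho$ be dyadic with $8L\le\rho\le\operatorname{diam}\Omega$. Suppose that $\|\varphi\|_2=1$ and $\varphi=0$ on $B(z,\rho/2)$. With $\ell=\min(\rho/2,2+\delta(z))$, we have
$$\|Q\varphi\|_{L^2(B(z,2))}\lesssim\ell^{-d/2}\|Q\varphi\|_{L^2(B(z,\ell))}\lesssim\rho^{-d/2}(\rho/\ell)^\kappa.$$
The first inequality is trivial for $\ell\le6$, and otherwise follows from the mean value property. The second is $(N_\kappa)$. In the second case, (2.4) gains a further factor $(2/R)^{1/2}$ on the support of $F$. Since $(QF,\varphi)=(F,Q\varphi)$, in both cases
$$\|QF\|_{L^2(\Omega\setminus B(z,\rho/2))}\lesssim\rho^{-d/2}m_\rho,\qquad m_\rho=m\max\Big(1,\frac\rho{1+\delta(z)}\Big)^\kappa.\tag{3.6}$$

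*Far terms.* Let $Y_\rho=\{y\in Y:\rho\le|y-z|<2\rho\}$. The balls $B(y,2L)$ with $y\in Y_\rho$ have bounded overlap. Their union is covered by boundedly many balls of radius $\rho/8$ whose doubles avoid $B(z,\rho/2)$. For $\sigma\ge1$, at most $C\sigma\rho^{d-1}$ points of $Y_\rho$ satisfy $\delta(y)<\sigma$. By Cauchy–Schwarz, (2.4) and (3.6),
$$\sum_{y\in Y_\rho,\ \delta(y)<\sigma}\|QF\|_{L^2(B(y,2L))}\lesssim(\sigma\rho^{d-1})^{1/2}\Big(\frac\sigma\rho\Big)^{1/2}\rho^{-d/2}m_\rho=\frac\sigma\rho\,m_\rho.\tag{3.7}$$
Since $\#Y_\rho\lesssim\rho^d$, the sum over all of $Y_\rho$ is $\lesssim m_\rho$.

If $\rho<\delta(z)/4$, then $\omega\approx\omega(z)$ on $Y_\rho$ and $m_\rho=m$. There are $O(\log(2+\delta(z)))$ such values of $\rho$.

If $\rho\ge\delta(z)/4$, then $\delta<6\rho$ on $Y_\rho$. Multiply (3.7) by $\sigma^{-\alpha}$ and sum over dyadic $1\le\sigma\lesssim\rho$. Since $\alpha<1$, the contribution of $Y_\rho$ is $\lesssim\rho^{-\alpha}m_\rho$. Since $\alpha>\kappa$, the sum over these $\rho$ is $\lesssim\omega(z)m$. ∎

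### Proof of Proposition 3.1

*A source in one cube.* Let $g$ be supported in a unit cube containing a point $x_0\in\Omega$, at any depth. Consider the finite sum
$$S=\sum_{y\in Y}\omega(y)\|N\|_{L^2(B(y,R))}.$$
Split $E=\sum_zE_z$ into disjointly supported pieces. Here $E_z$ is supported in $B(z,R)$, and $z\in Y$ satisfies $\delta(z)\le2R$. Lemma 3.3 and (3.4) give
$$[\![QE]\!]\lesssim R^{1/2-1/r}\sum_z\|E_z\|_2\lesssim R^{1/2-1/r}\big(S+\omega(x_0)\|g\|_2\big).$$
Multiply (3.5) by $\omega(y)$ and sum over $Y$. The weight $\omega$ varies by a bounded factor over distances $O(R)$, so
$$S\le C\omega(x_0)\log(2+\delta(x_0))\|g\|_2+C\big(R^{-1}+R^{1/2-1/r}\big)S.$$
Fix $R$ so large that the last term can be absorbed. We obtain, for every $\alpha\in(\kappa,1)$,
$$\|(1+\delta)^{-\alpha}\mathcal Rg\|_{(1)}\lesssim(1+\delta(x_0))^{-\alpha}\log(2+\delta(x_0))\,\|g\|_2.\tag{3.8}$$

Now let $g$ be supported in $\{\delta\le M\}$.

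*The case $p=1$.* Here $a_1=-\kappa$. Sum (3.8) over cubes, with $\alpha$ close to $\kappa$.

*The case $p=\infty$.* Here $a_\infty=1$. For $\varphi$ supported in one cube,
$$|(\mathcal Rg,\varphi)|=|(g,\mathcal R\varphi)|\lesssim\|g\|_{(\infty)}\|(1+\delta)^{-\alpha}\mathcal R\varphi\|_{(1)}.$$
Apply (3.8) to $\varphi$, with $\alpha$ close to one.

*The case $p=2$.* Here $a_2=1/2$. For $\sigma\ge8M$, apply (2.4) on a boundedly overlapping family of balls of radius $\sigma/2$ centred on $\partial\Omega$. This gives
$$\|1_{\{\delta\le M\}}Q1_{\{\delta\ge\sigma\}}\|_{2\to2}\lesssim\sigma^{-1/2}.$$
The transpose obeys the same bound. By (3.2) and (3.4), $\|E\|_2\lesssim\|g\|_2$. Hence
$$\|(1+\delta)^aQ(g+E)\|_2\lesssim\|g\|_2\qquad(0\le a<1/2).$$
Multiply (3.5) by $(1+\delta(y)/R)^a$, apply Hölder's inequality to its last term, and take $\ell^2(Y)$ norms. For large $R$, the term containing $R^{-1}N$ is absorbed. This proves the case $p=2$.

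Finally, $a_p$ is affine in $1/p$ on $[0,\frac12]$ and on $[\frac12,1]$. Complex interpolation of weighted $\ell^p(L^2)$ spaces gives the remaining cases. ∎

## 4. Sources near the boundary

From now on $(p,\beta)$ is admissible. Put
$$\mu(s)=\min(s,1/s)^\varepsilon,$$
where $\varepsilon\in(0,1/4)$ is smaller than each of $e_p$, $e_{p'}$, $e_p+\beta$, $e_{p'}-\beta$ and $a_p-\beta$.

For a dyadic cube $I$, let $I^*$ be the intersection of $\Omega$ with the open concentric cube $\frac32I$. For cubes of equal size, write $I\sim J$ if their closures meet. If $I\not\sim J$, then $I^*\cap J^*=\emptyset$.

**Lemma 4.1.** *Let $\ell\le1$ and $I,J\in\mathcal D_\ell$.*

1. *If $g=0$ on $I^*$, then*
$$\|\mathcal Rg\|_{L^p(I\cap\{\delta<2\sigma\})}\lesssim\min(1,\sigma/\ell)^{e_p}\ell^{d/p-d/2}\|\mathcal Rg\|_{L^2(I^*)}.$$
2. *Let $F$ be bounded and supported in $J\cap\{\delta<2\tau\}$. There is a field $g$ supported in $J^*$ such that $\mathcal Rg=\mathcal RF$ outside $J^*$ and*
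$$\|g\|_2\lesssim\min(1,\tau/\ell)^{e_{p'}}\ell^{d/p'-d/2}\|F\|_p.$$
3. $\|1_{I^*}\mathcal R1_{J^*}\|_{2\to2}\lesssim\ell$.

*Proof.* (1) Cover $I\cap\Omega$ by boundedly many balls of radius $\ell/8$ centred in it. On $\{\delta\ge\ell/16\}$, use the interior estimate.

On a layer $\Lambda_s$ with $s\le\ell/16$, estimate (2.5) gives the power $(s/\ell)^{3/2}$ in $L^2$. Condition $(S_\nu)$ gives the power $(s/\ell)^{1-\nu}$ in $L^\infty$. For $p\ge2$, Hölder's inequality yields the exponent
$$\frac3p+(1-\nu)\Big(1-\frac2p\Big)=e_p.$$
For $p\le2$, Hölder's inequality and (2.1) yield $\frac32+\frac1p-\frac12=e_p$. Since $e_p>0$, we can sum over dyadic $s\lesssim\sigma$.

(2) Part (1) also holds for $p'$. It bounds the functional $w\mapsto(F,w)$ on the subspace
$$\{\mathcal R\varphi|_{J^*}:\varphi\in L^2,\ \varphi=0\text{ on }J^*\}\subset L^2(J^*).$$
By Hahn–Banach, some $g\in L^2(J^*)$ with the stated norm represents this functional. Symmetry gives $(\mathcal Rg-\mathcal RF,\varphi)=0$ for every such $\varphi$.

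(3) The trace inequality on parallel hyperplanes gives $\|w\|_{L^2(I^*)}\lesssim\ell^{1/2}\|w\|_{H^1(\mathbb R^d)}$. Use this on $J^*$ in (3.2), and then on $I^*$. ∎

**Proposition 4.2.** *Let $\tau\le M$, and let $F$ be bounded and supported in $\Lambda_\tau$. For every $\sigma>0$,*
$$\|\delta^\beta\mathcal RF\|_{L^p(\Lambda_\sigma)}\lesssim_M\mu(\sigma)\mu(\tau)\|\delta^\beta F\|_p.$$

*Proof.* We estimate unweighted norms and then multiply by $(\sigma/\tau)^\beta$. Put
$$P_\ell=\sum_{I,J\in\mathcal D_\ell,\ I\sim J}1_I\mathcal R1_J.$$
By Lemma 4.1(3), $\|P_\ell\|_{2\to2}\lesssim\ell$. Thus, with convergence in $L^2$,
$$\mathcal R=(\mathcal R-P_1)+\sum_{\ell\le1/2\text{ dyadic}}(P_{2\ell}-P_\ell).$$

*Near the diagonal.* The operator $P_{2\ell}-P_\ell$ is the sum of $1_I\mathcal R1_J$ over pairs $I\not\sim J$ in $\mathcal D_\ell$ whose parents touch. Each cube occurs in boundedly many pairs. The three parts of Lemma 4.1 give
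$$\|1_{\Lambda_\sigma}(P_{2\ell}-P_\ell)F\|_p\lesssim\ell\min(1,\sigma/\ell)^{e_p}\min(1,\tau/\ell)^{e_{p'}}\|F\|_p.$$
The left side vanishes unless $\sigma/\tau\in[1/4,4]$ or $\max(\sigma,\tau)\lesssim\ell$. In both cases $\sigma\lesssim1$. In both cases, the constant multiplied by $(\sigma/\tau)^\beta$ is
$$\lesssim\ell\,(\sigma/\ell)^\varepsilon(\tau/\ell)^\varepsilon.$$
The sum over $\ell$ is therefore $\lesssim\mu(\sigma)\mu(\tau)$.

*Away from the diagonal.* For $J\in\mathcal D_1$, let $g_J$ be the field given by Lemma 4.1(2) for $F1_J$. Put $g=\sum_Jg_J$. Then $g$ is supported in $\{\delta\le2M+2d\}$, and
$$\|g\|_{(p)}\lesssim\big\|(\|g_J\|_2)_J\big\|_{\ell^p}\lesssim\tau^{e_{p'}}\|F\|_p.$$
On $I\in\mathcal D_1$ we have $(\mathcal R-P_1)F=\mathcal R\sum_{J\not\sim I}F1_J$. The right side equals $\mathcal Rg-\sum_{J\sim I}\mathcal Rg_J$ throughout $I^*$. Lemma 4.1(1) and (3.2) give
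$$\|(\mathcal R-P_1)F\|_{L^p(I\cap\Lambda_\sigma)}\lesssim\min(1,\sigma)^{e_p}\Big(\|\mathcal Rg\|_{L^2(I^*)}+\sum_{J\sim I}\|g_J\|_2\Big).$$
If $I$ meets $\Lambda_\sigma$, then $1+\delta\approx1+\sigma$ on $I^*$, and the last sum vanishes unless $\sigma\lesssim1$. Take $\ell^p$ norms and apply Proposition 3.1 with $a=\beta+\varepsilon$:
$$\|1_{\Lambda_\sigma}(\mathcal R-P_1)F\|_p\lesssim\min(1,\sigma)^{e_p}(1+\sigma)^{-\beta-\varepsilon}\tau^{e_{p'}}\|F\|_p.$$
Multiplying by $(\sigma/\tau)^\beta$ finishes the proof. ∎

## 5. Comparison with the Laplacian

Let $v_f=(\lambda-\Delta)^{-1}f=\Gamma_\lambda*f$ be the componentwise resolvent on $\mathbb R^d$. For $\lambda\in\Sigma_\theta$ with $|\lambda|=1$,
$$|\Gamma_\lambda(x)|+|\nabla\Gamma_\lambda(x)|+|x||\nabla^2\Gamma_\lambda(x)|\lesssim|x|^{1-d}e^{-c|x|}.\tag{5.1}$$
The next lemma reduces a solenoidal source to a source near the boundary.

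**Lemma 5.1.** *Let $|\lambda|=1\le\operatorname{diam}\Omega$. There are constants $c,M>0$ and linear maps $f\mapsto b_f$, $f\mapsto k_f$ from $L^\infty(\Omega)$ to bounded fields supported in $\{c\le\delta\le M\}$, with the following properties. For $f\in C^\infty_{c,\sigma}$,*
$$\mathcal Rf=\chi v_f-b_f+\mathcal R\big((1-\chi)f+k_f\big).\tag{5.2}$$
*For every bounded $f$ supported in $\Lambda_\tau$,*
$$\|b_f\|_p+\|k_f\|_p\lesssim\tau^{1/p'}e^{-c\tau}\|f\|_p.\tag{5.3}$$

*Proof.* **Construction.** Write $v=v_f$ and put
$$\phi=\nabla\chi\cdot v,\qquad K=-\lambda^{-1}\big((1-\chi)f+W(v)\nabla\chi\big).$$
If $f\in C^\infty_{c,\sigma}$, then $\operatorname{div}v=0$, and (3.3) gives
$$\lambda(\chi v-K)=f+\operatorname{div}(\chi W(v)).$$
Thus $\phi=\operatorname{div}K$ in this case.

Choose $\xi_j\in C_c^\infty(B(x_j,1)\cap\{\delta>c_0\})$ with integral one and uniformly bounded derivatives, where $c_0\in(0,1)$ is fixed. For arbitrary bounded $f$, define
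$$\phi_j=\zeta_j\phi-\xi_j\int\zeta_j\phi-\sum_i\xi_i\int\zeta_jK\cdot\nabla\zeta_i.$$
Since $\sum_i\nabla\zeta_i=0$ in $\Omega$, we have $\int\phi_j=0$. Moreover,
$$\sum_j\phi_j=\phi-\sum_j\xi_j\int(\zeta_j\phi+K\cdot\nabla\zeta_j).$$
This sum equals $\phi$ when $f\in C^\infty_{c,\sigma}$.

The function $\phi_j$ vanishes unless $\delta(x_j)\le3$. It is supported in $B(x_j,3)\cap\{\delta>c_0\}$. By the Harnack chain property of Lipschitz domains, the closure of this set lies in a smooth connected domain
$$O_j\subset B(x_j,C)\cap\{\delta>c\}.$$
We can choose the $O_j$ from a fixed finite list up to translation: take a connected union of cubes from a fixed fine grid, and then a small smooth neighbourhood of it.

Let $\mathcal B_j$ be the Bogovskiĭ right inverse of the divergence on $O_j$. On functions of mean zero, it preserves $C_c^\infty$ and maps $W_0^{n,q}$ boundedly to $W_0^{n+1,q}$ for $n\ge0$ and $1<q<\infty$ [Ga, §III.3]. Set
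$$b_f=\sum_j\mathcal B_j\phi_j,\qquad k_f=2(\nabla\chi\cdot\nabla)v+(\Delta\chi)v+(\lambda-\Delta)b_f.$$
If $f\in C^\infty_{c,\sigma}$, then $w=\chi v-b_f\in C^\infty_{c,\sigma}$. Hence
$$w=\mathcal R(\lambda-\Delta)w=\mathcal R(\chi f-k_f).$$
This is (5.2).

**Estimates.** By Riesz–Thorin, it suffices to prove (5.3) for $p=1$ and $p=\infty$. Let $Z_j=B(x_j,1)\cap\{1<\delta<2\}$. For $n=1,2$, the construction gives
$$\|\mathcal B_j\phi_j\|_{W^{n+1,q}}\lesssim\|v\|_{W^{n,q}(Z_j)}+\|(1-\chi)f\|_{L^1(B(x_j,1))}.\tag{5.4}$$

For $p=1$, take $n=1$ and $1<q<d/(d-1)$. By (5.1) and Minkowski's inequality, the right side of (5.4) is
$$\lesssim\int e^{-c|x_j-y|}|f(y)|\,dy.$$
The sum over $j$ with $\delta(x_j)\le3$ is $\lesssim e^{-c\tau}\|f\|_1$, after decreasing $c$. This controls $b_f$ and every term of $k_f$.

For $p=\infty$, take $n=2$ and $q>d$. We claim that the right side of (5.4) is $\lesssim\tau e^{-c\tau}\|f\|_\infty$. If $1/4\le\tau\le3$, this follows from Young's inequality and the interior $W^{2,q}$ estimate. Otherwise $\operatorname{dist}(Z_j,\Lambda_\tau)\gtrsim1+\tau$, and the claim follows from (5.1) and (2.1). The embedding $W^{1,q}\subset L^\infty$ finishes the proof. ∎

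We now drop the normalization (3.1). For $\sigma,\tau\in2^{\mathbb Z}$, put
$$f_\tau=f1_{\Lambda_\tau},\qquad f^\sigma=f_{\sigma/2}+f_\sigma+f_{2\sigma}.$$

**Proposition 5.2.** *Let $\lambda\in\Sigma_\theta$, $t=|\lambda|^{-1/2}$ and $f\in C^\infty_{c,\sigma}$. Then*
$$|\lambda|\,\big\|\delta^\beta\big(\mathcal R_\lambda f-(\lambda-\Delta)^{-1}f^\sigma\big)\big\|_{L^p(\Lambda_\sigma)}\lesssim\mu(\sigma/t)\sum_{\tau\in2^{\mathbb Z}}\mu(\tau/t)\|\delta^\beta f_\tau\|_p.\tag{5.5}$$

*Proof.* We first note that
$$|\lambda|\,\|1_{\Lambda_\sigma}(\lambda-\Delta)^{-1}1_{\Lambda_\tau}\|_{p\to p}\lesssim(\sigma/t)^{1/2}\qquad\text{if }\sigma\approx\tau\lesssim t.\tag{5.6}$$
To see this, scale to $t=1$ and use Schur's test. By (2.1) and (5.1), both Schur integrals are
$$\lesssim\sum_{\rho\in2^{\mathbb Z}}\min(\rho,\sigma)e^{-c\rho}\lesssim\sigma^{1/2}.$$

In what follows, a dilation replaces $2^{\mathbb Z}$ by a multiple of it. This affects none of the estimates.

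Suppose $t>\operatorname{diam}\Omega$, and scale to diameter one. Apply Proposition 4.2 to each $\mathcal Rf_\tau$, and (5.6) to the Laplacian term. Since $t^{-2}(\sigma\tau)^\varepsilon\le\mu(\sigma/t)\mu(\tau/t)$ for nonempty layers, (5.5) follows.

Suppose $t\le\operatorname{diam}\Omega$, and scale to $t=1$. By (5.2) and linearity, the difference in (5.5) is the sum over $\tau$ of
$$\mathcal R((1-\chi)f_\tau)+\big(\mathcal Rk_{f_\tau}-b_{f_\tau}\big)+\big(\chi-1_{\{1/2\le\sigma/\tau\le2\}}\big)v_{f_\tau}.$$

*First term.* It vanishes for $\tau\ge2$. For $\tau<2$, apply Proposition 4.2.

*Second term.* The fields $b_{f_\tau}$ and $k_{f_\tau}$ occupy boundedly many layers, all of depth comparable to one. By (5.3), their weighted norms are
$$\lesssim\tau^{1/p'-\beta}e^{-c\tau}\|\delta^\beta f_\tau\|_p\lesssim\mu(\tau)\|\delta^\beta f_\tau\|_p.$$
Here we used $\beta+\varepsilon<a_p\le1/p'$. Now apply Proposition 4.2 to the layers of $k_{f_\tau}$.

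*Third term.* If $1/2\le\sigma/\tau\le2$, it vanishes on $\Lambda_\sigma$ unless $\sigma<2$, and then (5.6) applies. Otherwise it vanishes unless $\sigma>1/2$, and the two layers are at distance at least $\max(\sigma,\tau)/2$. Schur's test, (2.1) and (5.1) then bound its weighted operator norm by
$$C(\sigma/\tau)^\beta\tau^{1/p'}e^{-c(\sigma+\tau)}\lesssim\mu(\sigma)\mu(\tau).\qquad∎$$

## 6. Proof of Theorem D

**(1)** Young's inequality gives
$$|\lambda|\,\|\delta^\beta(\lambda-\Delta)^{-1}f^\sigma\|_{L^p(\Lambda_\sigma)}\lesssim\|\delta^\beta f^\sigma\|_p.$$
Also $\sum_{\sigma\in2^{\mathbb Z}}\mu(\sigma/t)\lesssim1$, uniformly in $t$. Take $\ell^p$ norms over $\sigma$ in (5.5).

**(2)** Let $\gamma=\beta p$ and $\gamma_0=\min(\gamma,0)$. The pair $(p,\gamma_0/p)$ is also admissible. We first show that $C^\infty_{c,\sigma}$ is dense in
$$Z=L^2_\sigma\cap L^p_{\gamma_0}.$$

Glue the inward directions of the boundary charts to obtain a smooth transversal field $V\in C_c^\infty(\mathbb R^d;\mathbb R^d)$. For small $s>0$, the map $T_s(x)=x+sV(x)$ is a diffeomorphism of $\mathbb R^d$ with $T_s(\overline\Omega)\subset\Omega$. Its inverse is $2$-Lipschitz, so $\delta(T_sx)\ge\delta(x)/2$ on $\Omega$.

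Consider the Piola transforms
$$(\Pi_sf)(T_sx)=\frac{DT_s(x)f(x)}{\det DT_s(x)}.$$
Since $\gamma_0\le0$, they are uniformly bounded on $L^2\cap L^p_{\gamma_0}$. They converge strongly to the identity, as one checks on the dense subspace $C_c(\Omega)$. For $f\in Z$, the field $\Pi_sf$ is divergence free on $\mathbb R^d$ and compactly supported in $\Omega$. Mollification proves the density.

It follows that $Z$ is a dense subspace of $L^p_{\sigma,\gamma}$. By part (1), $\mathcal R_\lambda Z\subset Z$, and the resolvent estimate holds on $Z$. Thus the operators $\mathcal R_\lambda$ extend to a pseudo-resolvent on $L^p_{\sigma,\gamma}$ with the same bounds.

For $f\in C^\infty_{c,\sigma}$,
$$\lambda\mathcal R_\lambda f-f=\mathcal R_\lambda\Delta f\to0\qquad(\lambda\to+\infty).$$
Hence $\lambda\mathcal R_\lambda\to I$ strongly. The pseudo-resolvent is therefore the resolvent of a densely defined operator $A_{p,\gamma}$, sectorial of angle zero. For small $|\lambda|$, summing Proposition 4.2 over all layers gives $\|\mathcal R_\lambda\|\le C$. So $A_{p,\gamma}$ is invertible.

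**(3)** Let $h\in H_0^\infty(\Sigma_\theta)$ with $\|h\|_\infty\le1$, and let $f\in C^\infty_{c,\sigma}$. Write $h(A)f$ and $h(-\Delta)f^\sigma$ as Dunford integrals over $z\in\partial\Sigma_{\theta/2}$. Apply (5.5) with $\lambda=-z$, in a sector containing these rays. This gives
$$\big\|\delta^\beta\big(h(A)f-h(-\Delta)f^\sigma\big)\big\|_{L^p(\Lambda_\sigma)}\lesssim\sum_\tau\Big(\int_0^\infty\mu(\sigma/t)\mu(\tau/t)\frac{dt}t\Big)\|\delta^\beta f_\tau\|_p.$$
The integral is $\lesssim\mu(\sigma/\tau)^{1/2}$, which is a summable convolution kernel on $2^{\mathbb Z}$.

The weight is comparable to $\sigma^\beta$ on $\Lambda_\sigma$ and on the support of $f^\sigma$. The unweighted Mikhlin theorem therefore gives
$$\|\delta^\beta h(-\Delta)f^\sigma\|_{L^p(\Lambda_\sigma)}\lesssim\|\delta^\beta f^\sigma\|_p.$$
Taking $\ell^p$ norms, we obtain
$$\|\delta^\beta h(A)f\|_p\lesssim\|\delta^\beta f\|_p.$$
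Since $h(A_{p,\gamma})f=h(A)f$, density proves the calculus on $L^p_{\sigma,\gamma}$.

Put $\gamma'=-\beta p'$. By de Rham's theorem, $G^{p'}_{\gamma'}$ is the annihilator of $L^p_{\sigma,\gamma}$. Hence $L^{p'}_{\gamma'}/G^{p'}_{\gamma'}$ is the dual of this reflexive space. The adjoint of $A_{p,\gamma}$ is densely defined and invertible, and it inherits sectoriality and the calculus.

It remains to identify its resolvent. For $f\in C_c^\infty$, the field $\mathcal R_\lambda f$ is smooth in $\Omega$. Apply Lemma 4.1(1) with exponent $p'$ on small cubes near the boundary. Since $\beta<e_{p'}$, this gives $\mathcal R_\lambda f\in L^{p'}_{\gamma'}$. By symmetry of $\mathcal R_\lambda$, the adjoint resolvent sends $[f]$ to $[\mathcal R_\lambda f]$. ∎

## 7. Proof of Theorem C

**(1)** Put
$$\eta_n=\frac1n\sum_{k=n+1}^{2n}\chi_{2^{-k}},\qquad f_n=\big(\partial_2(x_2\eta_n),-\partial_1(x_2\eta_n),0,\dots,0\big)\in C^\infty_{c,\sigma}.$$
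By (2.1), $\int|\nabla\eta_n|^q\delta^{q-1}\lesssim n^{1-q}$ for every $q>1$. Thus $f_n$ converges to the constant field $\mathbf e=\nabla x_1$, both in $L^p_\gamma$ and in $L^2_2$.

For $\varphi\in C_c^\infty$, Hardy's inequality gives $\delta^{-1}\mathcal R_\lambda\varphi\in L^2$. Therefore
$$(\mathcal R_\lambda f_n,\varphi)=(f_n,\mathcal R_\lambda\varphi)\to(\mathbf e,\mathcal R_\lambda\varphi)=0.$$

Suppose the resolvent estimate holds. Then $\mathcal R_\lambda f_n$ is Cauchy in $L^p_\gamma$, and its limit must be zero. Apply the estimate to $f_m-f_n$ and let $n\to\infty$:
$$\|\lambda\mathcal R_\lambda f_m\|_{L^p_\gamma}\le C\|f_m-\mathbf e\|_{L^p_\gamma}.$$
As $\lambda\to\infty$, we have $\lambda\mathcal R_\lambda f_m\to f_m$ in $L^2$. Fatou's lemma gives $\|f_m\|_{L^p_\gamma}\le C\|f_m-\mathbf e\|_{L^p_\gamma}$. Letting $m\to\infty$ yields $\mathbf e=0$, a contradiction.

**(2)** Let $X(x)=(x_2,-x_1,0,\dots,0)$. Take $f=\phi(|x|)X$, where $\phi\in C_c^\infty(0,1)$ is nonnegative and nonzero. Then $u=\mathcal R_1f=w(|x|)X$, with zero pressure, where
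$$w-w''-\frac{d+1}{s}w'=\phi\quad(0<s<1),\qquad w(1)=0.$$
This is the radial Dirichlet problem for $1-\Delta$ on the unit ball of $\mathbb R^{d+2}$. Hopf's lemma gives $w'(1)<0$. Hence $u\notin L^p_\gamma$ for $\gamma\le-p-1$.

Now let $\gamma\ge2p-1$, and suppose that $\mathcal R_1$ is bounded on the quotient. Since $f$ annihilates gradients,
$$|(g,u)|=|(\mathcal R_1g,f)|\lesssim\|g\|_{L^p_\gamma}$$
for all $g=\psi(|x|)X$ with $\psi\in C_c^\infty(0,1)$. Duality in the radial variable gives $u\in L^{p'}_{\gamma'}$, where $\gamma'=-\gamma/(p-1)\le-p'-1$. This contradicts the preceding paragraph. ∎
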